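\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newenvironment{proof}{\noindent{\it Proof:} }{\mbox{}\hfill$\Box$\par\medskip}
\newenvironment{ex}{\par\medskip\noindent{\it Example:} }{\par\medskip}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:} }{\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE A short proof of algebraic deparameterization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
  Bojowald and Tsobanjan have shown that a clock conjugate to a quantum
  Hamiltonian constraint turns the constrained system into an unconstrained,
  evolving one. The main step is to prove that surfaces of constant time are
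  transversal to all of the infinitely many gauge flows. Here, this step is
  reduced to a single commutator identity applied in a right ideal, which leads
  to a short, self-contained proof of the theorem.
\end{abstract}

\section{Introduction}

In a system without a preferred time parameter, evolution is a gauge
transformation generated by a constraint $C$. A description of change can be
recovered by choosing a phase-space function $Z$ with $\{Z,C\}=1$ and using its
level sets as instants of time. Classically, it takes one line to see that the
condition $Z=t$ fixes the gauge locally. On the constraint surface, a generator
$AC$ has the Hamiltonian vector field $AX_C$, which changes $Z$ at the rate $A$.
Wherever this vector field is tangent to a level set of $Z$, the multiplier $A$
is zero, and so is the vector field.

The quantum counterpart of this construction was developed by Bojowald and
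Tsobanjan \cite{BT}. Phase space is replaced by a space of linear functionals on
a $*$-algebra $\A$. The flows generated by the elements $AC$ are then no longer
proportional to one another, and the classical argument does not apply.
Nevertheless, the main theorem of \cite{BT} (Proposition~2 there) states that a
single clock is transversal to all of them, that $C$ induces a dynamical flow on
a reduced algebra, and that positive states of the reduced algebra define
physical states. The theorem has since been reviewed and applied to quantum
reference frames \cite{Frozen,Fluctuate,DHT}. To our knowledge, the original
proof is the only one available.

The largest part of that proof concerns transversality. The multiplier $A$ is
expanded in powers of $C$, the flow of each term is expressed through iterated
commutators, and the coefficients of the expansion are eliminated one at a time
by evaluating double binomial sums on powers of $Z-t$. We show that none of
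these calculations is needed. With $T=Z-t\one$, every $A\in\A$ satisfies
\begin{equation}\label{eq:Key}
 A\in T\A+ACT\A\,.
\end{equation}
A state at time $t$ annihilates the first summand. If the flow of $AC$ is
tangent to the surface of constant time, the state also annihilates the second.
As in the classical case, the multiplier is therefore zero in this state, and
the flow vanishes.

The proof of (\ref{eq:Key}) takes a few lines. It retains from \cite{BT} the
idea of descending through powers of $T$. Its mechanism, a canonical commutation
relation combined with local nilpotence, is familiar from the proof of
Kashiwara's equivalence for $D$-modules \cite[Section~1.6]{HTT}, but we use no
result of that theory. Our arguments for the reduced dynamics and for positivity
are condensed versions of those in \cite{BT}, included so that the proof is
complete.

Section~\ref{sec:Prelim} collects the definitions, and Section~\ref{sec:Main}
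contains the theorem and its proof. Section~\ref{sec:Analytic}, on which this
proof does not depend, deals with analytic conditions. In particular, the
definition of a dynamical flow in \cite{BT} includes differentiability in time,
which the original proof does not verify. We establish this property for all
algebras of countable dimension and show by an example that it cannot be proved
without some additional hypothesis.

\section{Preliminary constructions}\label{sec:Prelim}

The definitions in this section are those of \cite{BT}, in lighter notation.

\subsection{Algebraic states and constraints}\label{sec:States}

Let $\A$ be an associative, unital, complex $*$-algebra. A {\em state} is a
linear functional $\omega$ with $\omega(\one)=1$. It is {\em positive} on a
$*$-subalgebra if $\omega(BB^*)\geq0$ for all $B$ in this subalgebra. As in
\cite{Frozen}, we admit all such functionals. (The proof applies equally to the
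continuous states of \cite{BT}; see Section~\ref{sec:Topology}.) We write
$\Gamma_{\mathcal B}$ for the set of states on a unital subalgebra $\mathcal B$,
and $X'$ for the commutant of $X\in\A$.

A {\em constraint} is an element $C=C^*$ that has no left inverse and is not a
divisor of zero. Its commutant $C'$ is the $*$-algebra of {\em Dirac
observables}, and the {\em constraint surface} is
\[
 \Gamma_C=\{\omega\in\Gamma_{\A}:\omega(\A C)=0\}\,.
\]

\begin{defi}
  A {\em gauge trajectory} generated by $AC$, where $A\in\A$, is a curve
  $\omega_\lambda$ in $\Gamma_C$, defined on an interval, such that
\begin{equation}\label{eq:Flow}
 i\hbar\frac{\md}{\md\lambda}\omega_\lambda(X)=\omega_\lambda([X,AC])
 \quad\mbox{for all }X\in\A\,.
\end{equation}
  The {\em gauge orbit} $[\omega]_C$ consists of all states that can be reached
  from $\omega$ along finitely many gauge trajectories.
\end{defi}

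For $O\in C'$ we have $[O,AC]=[O,A]C$, so that $\omega(O)$ is constant on each
orbit. An orbit is a {\em physical state} if its elements are positive on $C'$.

It is assumed throughout \cite{BT} that linear flow equations have unique
solutions. A solution of (\ref{eq:Flow}) that starts in $\Gamma_C$ then stays
there, because $g_\lambda(X)=\omega_\lambda(XC)$ obeys $i\hbar\dot
g_\lambda(X)=g_\lambda(XCA-ACX)$ and vanishes initially. The flow lines of
\cite{BT} are thus gauge trajectories in our sense. We retain only one instance
of their assumption:
\begin{itemize}
\item[(U)] A gauge trajectory generated by $C$ itself is determined by its
  initial state.
\end{itemize}
It will be used once, in Section~\ref{sec:Evolution}.

\subsection{Quantum clocks}

\begin{defi}
  A {\em quantum clock} $(Z,\F)$ consists of an element $Z=Z^*\in\A$ and a
  unital $*$-subalgebra $\F\subset Z'$, the {\em fashionable algebra}, such that
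\[
 Z'=\F\oplus(Z-t\one)Z'\quad\mbox{for all }t\in\mathbb R\,.
\]
\end{defi}

Since $(Z-t\one)Z'$ is a two-sided $*$-ideal of $Z'$, the projection $e_t\colon
Z'\to\F$ along it is a unital $*$-homomorphism. It evaluates an observable at
$Z=t$. The {\em surface of constant time} $t$ is
\[
 \Sigma_t=\{\bar\omega\in\Gamma_{Z'}:\bar\omega((Z-t\one)Z')=0\}
 =\{\tilde\omega\circ e_t:\tilde\omega\in\Gamma_{\F}\}\,.
\]

\begin{defi}
  A curve $\bar\omega_\lambda$ in $\Gamma_{Z'}$ is {\em transversal} to
  $\Sigma_t$ if, whenever $\bar\omega_\lambda\in\Sigma_t$, the velocity
  $\md\bar\omega_\lambda/\md\lambda$ is either zero on all of $Z'$ or non-zero
  on some element of $(Z-t\one)Z'$.
\end{defi}

A {\em dynamical flow} on $\F$ is a family of derivations $D_t$ of $\F$ with
$(D_tF)^*=D_t(F^*)$. Its evolution equation for states on $\F$ is
\begin{equation}\label{eq:Reduced}
 \frac{\md}{\md t}\tilde\omega_t(F)=\tilde\omega_t(D_tF)
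 \quad\mbox{for all }F\in\F\,.
\end{equation}
The further condition of differentiability of $D_t$ in $t$ is treated in
Section~\ref{sec:Regularity}.

\section{Quantum dynamical reduction}\label{sec:Main}

\begin{defi}\label{def:Depar}
  A constraint $C$ is {\em deparameterized} by a clock $(Z,\F)$ if
  $[Z,C]=i\hbar\one$,
\begin{equation}\label{eq:Split}
 \A=Z'\oplus\A C\,,
\end{equation}
  and $\A$ is generated as an algebra by $Z'$ and $C$.
\end{defi}

We write $DX=[X,C]/(i\hbar)$. This derivation commutes with $*$ and satisfies
$DZ=\one$ and $DC=0$. It preserves $Z'$, as can be seen by applying it to the
equation $[B,Z]=0$.

\begin{prop}[Bojowald and Tsobanjan]\label{prop:Main}
  Let $C$ be deparameterized by $(Z,\F)$. Restriction to $Z'$ is a bijection
  $\phi\colon\Gamma_C\to\Gamma_{Z'}$ with the following properties.
\begin{enumerate}
\item The image of every gauge trajectory is transversal to every $\Sigma_t$.
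\item The flow of $C$ is mapped to the dynamical flow $D_t=e_t\circ D|_{\F}$ on
  $\F$. That is, given {\rm (U)}, a trajectory $\omega_t$ of $C$ with
  $\phi(\omega_{t_0})\in\Sigma_{t_0}$ satisfies $\phi(\omega_t)\in\Sigma_t$ for
  all $t$, and its restriction $\tilde\omega_t$ to $\F$ solves
  {\rm (\ref{eq:Reduced})}.
\item For every positive state $\tilde\omega$ on $\F$ and every $t\in\mathbb R$,
  the orbit of $\omega=\phi^{-1}(\tilde\omega\circ e_t)$ is a physical state.
\end{enumerate}
\end{prop}

By (\ref{eq:Split}), a state on $Z'$ has exactly one extension that vanishes on
$\A C$, and so $\phi$ is a bijection. The same decomposition shows that, for a
linear functional $\omega$ and $T=Z-t\one$,
\begin{equation}\label{eq:Extend}
 \omega(\A C)=0\quad\mbox{and}\quad\omega(TZ')=0
 \qquad\mbox{imply}\qquad\omega(T\A)=0\,.
\end{equation}
The three properties are proved in the next three subsections.

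\subsection{Proof of transversality}

\begin{lemma}\label{lem:Key}
  Every $A\in\A$ belongs to the right ideal $J=T\A+ACT\A$.
\end{lemma}
\begin{proof}
  From $[T,C]=i\hbar\one$ we obtain
\[
 T^nC-CT^n=i\hbar n\,T^{n-1}\qquad(n\geq1)\,.
\]
  In particular, $CT^n\in T^{n-1}\A$, while $BT^n=T^nB$ for $B\in Z'$. Since $A$
  is a finite sum of products of factors $C$ and $B\in Z'$, it follows that
  $AT^n\in T\A\subset J$ for large $n$. But if $AT^n\in J$ for some $n\geq1$,
  then also
\[
 i\hbar n\,AT^{n-1}=(AT^n)C-(ACT)T^{n-1}\in J\,.
\]
  Descending to $n=0$ gives $A\in J$.
\end{proof}

Now let a gauge trajectory of $AC$ pass through a state $\omega$ with
$\phi(\omega)\in\Sigma_t$. Its velocity at this point is
\[
 v(X)=\frac{1}{i\hbar}\,\omega([X,AC])=-\frac{1}{i\hbar}\,\omega(ACX)\,,
\]
which vanishes for $X\in\A C$. Suppose that $v(TZ')=0$. Applying
(\ref{eq:Extend}) to $\omega$ and to $v$, we find $\omega(T\A)=0$ and
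$\omega(ACT\A)=0$, that is, $\omega(J)=0$. By Lemma~\ref{lem:Key}, $J$ contains
$ACX$ for every $X$. Hence $v=0$, which proves property~1.

\subsection{Deparameterized time evolution}\label{sec:Evolution}

Because $e_t$ is a $*$-homomorphism that fixes $\F$, the map $D_t=e_t\circ
D|_{\F}$ is a derivation of $\F$ that commutes with $*$. Given a trajectory as in
property~2, define $f_t(X)=\omega_t((Z-t\one)X)$. Using $DZ=\one$, we have
\[
 \frac{\md}{\md t}f_t(X)=\omega_t\bigl(D((Z-t\one)X)\bigr)-\omega_t(X)
 =f_t(DX)\,.
\]
By (\ref{eq:Extend}), $f_{t_0}=0$. Moreover, $f_t(\A C)=0$, and $f_t(\one)=0$
because $D\one=0$. Thus $\omega_t+f_t$ is a trajectory of $C$ with the same
initial state as $\omega_t$, and (U) gives $f_t=0$. Consequently,
$\phi(\omega_t)\in\Sigma_t$, or $\phi(\omega_t)=\tilde\omega_t\circ e_t$, and
\[
 \frac{\md}{\md t}\tilde\omega_t(F)=\omega_t(DF)=\tilde\omega_t(D_tF)
 \quad\mbox{for all }F\in\F\,.
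\]
This proves property~2.

\subsection{Positivity}

Write $O\in C'$ as $O=B+GC$ with $B\in Z'$. In the equation $0=DO=DB+(DG)C$,
the two terms vanish separately by (\ref{eq:Split}). Since $C$ is not a divisor
of zero, $DG=0$. Therefore, $C$ commutes with $G^*$ as well as with $O^*$, and
\[
 OO^*=BO^*+GO^*C=BB^*+(BG^*+GO^*)C\,.
\]
For $\omega=\phi^{-1}(\tilde\omega\circ e_t)$, we conclude that
\[
 \omega(OO^*)=\omega(BB^*)=\tilde\omega\bigl(e_t(B)\,e_t(B)^*\bigr)\geq0\,.
\]
Property~3 follows, and Proposition~\ref{prop:Main} is proved.

\section{Analytic conditions}\label{sec:Analytic}

Three analytic conditions accompany the algebraic definitions in \cite{BT}:
continuity of states, uniqueness of flows, and differentiability of the reduced
generator. Here we explain how each of them is related to the preceding proof.

\subsection{Continuity and uniqueness}\label{sec:Topology}

Suppose that $\A$ is a topological algebra with separately continuous
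multiplication, and that only continuous states are admitted. Both in \cite{BT}
and here, states are extended by zero on $\A C$ and on $(Z-t\one)Z'$. These
extensions must preserve continuity, as is tacitly assumed in \cite{BT}. (They
do so if the two projections are continuous.) The only other auxiliary
functionals that we have used are $f_t$ and $g_\lambda$, which are continuous by
the assumption on multiplication. The proof therefore holds unchanged for
continuous states.

Properties~1 and~3 hold for arbitrary gauge trajectories, whether or not they
are unique. This is useful because uniqueness for all generators $AC$ fails even
in the simplest case if all functionals are admitted.

\begin{ex}
  Let $\mathcal W$ be the Weyl algebra generated by $Z=Z^*$ and $C=C^*$ with
  $[Z,C]=i\hbar\one$. A state in $\Gamma_C$ is specified by its moments
  $m_n=\omega(Z^n)$, $n\geq1$. For the generator $Z^2C$, equation
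  (\ref{eq:Flow}) reads $\dot m_n=n\,m_{n+1}$. Any smooth function
  $m_1(\lambda)$ with vanishing Taylor series at $\lambda=0$ therefore defines a
  trajectory through the state whose moments are all zero.
\end{ex}

\subsection{Dependence on time}\label{sec:Regularity}

The definition of a dynamical flow in \cite{BT} also requires
$t\mapsto\tilde\omega(D_tF)$ to be continuously differentiable for each fixed
state $\tilde\omega$ and each $F\in\F$. If $Z'$ is generated by $\F$ and $Z$, as
for the parameterized particle of \cite{BT}, this function is a polynomial. The
following result covers all finitely generated algebras, and in particular the
enveloping algebras that are the main examples of \cite{BT}. Its first step is
a dimension count that goes back to Amitsur \cite{Amitsur}.

\begin{prop}
  Let $C$ be deparameterized by $(Z,\F)$, and let $\A$ have countable dimension.
  For each $B\in Z'$, there are a polynomial $P$ with coefficients in $\F$ and a
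  complex polynomial $q$ without real zeros such that $e_t(B)=P(t)/q(t)$. In
  particular, $\tilde\omega(D_tF)=\tilde\omega(e_t(DF))$ is real-analytic in
  $t$.
\end{prop}
\begin{proof}
  For each real $s$, write $B-e_s(B)=(Z-s\one)B_s$ with $B_s\in Z'$. The
  uncountable family $(B_s)$ obeys a finite relation $\sum_jc_jB_{s_j}=0$ with
  distinct $s_j$ and $c_j\neq0$. Multiplying by $\prod_l(Z-s_l\one)$, we obtain
  $Q(Z)B=R(Z)$, where $R$ is a polynomial with coefficients in $\F$ and
  $Q(x)=\sum_jc_j\prod_{l\neq j}(x-s_l)$. Since $Q(s_1)\neq0$, we can factor
  $Q=rq$ and $R=rP$ with a non-zero complex polynomial $r$, such that $q$ and
  $P$ have no common real zero.

  The element $Y=q(Z)B-P(Z)$ satisfies $r(Z)Y=0$. If $r$ vanishes to order
  $k\geq0$ at $t$, we apply $e_t\circ D^k$ to this equation. The Leibniz rule and
  $DZ=\one$ give $r^{(k)}(t)\,e_t(Y)=0$. Thus $q(t)e_t(B)=P(t)$ for all real
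  $t$. A real zero of $q$ would then also be a zero of $P$, which we have
  excluded.
\end{proof}

For general algebras, differentiability is not a consequence of
Definition~\ref{def:Depar}, even if the flow of $C$ exists and is unique.

\begin{ex}
  Let $\mathcal S$ be the symmetric algebra of the complex vector space
  $\mathbb C(x)$ of rational functions. Its generators $y_r$ depend linearly on
  $r\in\mathbb C(x)$, and we set $y_r^*=y_{\bar r}$, where the bar conjugates
  coefficients. In $\A=\mathcal S\otimes\mathcal W$, we have
  $Z'=\mathcal S[Z]$. Let $\F$ be the image of the unital $*$-homomorphism
\[
 \mathcal S\to Z'\,,\qquad y_r\mapsto F_r=Zy_r-y_{xr}\,.
\]
  Followed by the substitution $Z=t$, this map becomes the automorphism
  $y_r\mapsto y_{(t-x)r}$ of $\mathcal S$. The substitution therefore maps $\F$
  bijectively onto $\mathcal S$, so that $(Z,\F)$ is a clock, and it
  deparameterizes $C$. The derivation $D=\partial/\partial Z$ is locally
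  nilpotent, and so the flow of $C$ exists and is unique.

  However, $DF_1=y_1$ and hence $D_tF_1=F_{1/(t-x)}$. These elements, for all
  real $t$, are linearly independent together with $\one$. Every function of
  $t$, including discontinuous ones, is therefore of the form
  $\tilde\omega(D_tF_1)$ for some state $\tilde\omega$ on $\F$.
\end{ex}

\end{document}
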